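\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral splitting by the Bochner formula]{A Bochner proof of the spectral splitting theorem for manifolds with mean convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Wang showed that a complete $n$-manifold with mean convex boundary and an interior end is a half-cylinder, provided that $\lambda_1(-\alpha\Delta+\Ric)\geq 0$ for some $\alpha<\frac{4}{n-1}$. We give a short proof, which consists of solving one Dirichlet problem and integrating the Bochner formula. It uses no minimizing curves or hypersurfaces, no Laplacian comparison, and no earlier splitting theorem.
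\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Cheeger and Gromoll \cite{CG71}, the only complete manifolds with nonnegative Ricci curvature and more than one end are cylinders. Kasue \cite{Kas83} and Croke--Kleiner \cite{CK92} found the counterpart for compact mean convex boundary, where the model is a half-cylinder. Antonelli--Pozzetta--Xu \cite{APX24} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR24} discovered that the first result needs the curvature bound only in a spectral sense. Hong and Wang \cite{HW25} then treated manifolds with boundary, and allowed the boundary to be noncompact. This note gives a simpler proof of their theorem.

Throughout, $(M,g)$ is a smooth, connected, metrically complete, noncompact Riemannian manifold of dimension $n\geq2$ with nonempty boundary. We write $\eta$ for the outward unit normal and $H=\Div_{\partial M}\eta$ for the mean curvature, so that \emph{mean convex} means $H\geq0$. Written without arguments, $\Ric$ is the least eigenvalue of the Ricci tensor. Given $\alpha\geq0$, the manifold has \emph{nonnegative $\alpha$-Ricci curvature in the spectral sense} when
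\begin{equation}\label{spectral}
\int_M\alpha|\nabla\varphi|^2+\Ric\cdot\varphi^2\geq0
\end{equation}
for all compactly supported Lipschitz functions $\varphi$, which need not vanish on $\partial M$. The condition is also formulated in \cite{HW25} through a positive solution of $-\alpha\Delta u+\Ric\cdot u=0$ with $\partial_\eta u=0$. Multiplying that equation by $\varphi^2/u$ and integrating gives \eqref{spectral}, which is the only form we use.

Fix $p\in\partial M$ and write $B_R=B_R(p)$. An \emph{interior end} is an unbounded component of some $M\setminus B_{R_0}$ that is disjoint from $\partial M$.

\begin{theorem}[Hong--Wang {\cite[Theorem 1.1]{HW25}}]\label{main}
Suppose that $\partial M$ is mean convex and that \eqref{spectral} holds for some $0\leq\alpha<\frac4{n-1}$. Then one of the following occurs.
\begin{itemize}
\item[1.] There is a closed manifold $\Sigma$ with $\Ric_\Sigma\geq0$ such that $M$ is isometric to $\Sigma\times\mathbb R_{\geq0}$.
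\item[2.] No end of $M$ is interior.
\end{itemize}
\end{theorem}

When $\partial M$ is compact it lies in a ball, so the first alternative holds. For $\alpha=0$ this is the result of Kasue and Croke--Kleiner.

The earlier proofs of these spectral splitting theorems begin with a positive solution or supersolution $u$, and take the second variation of a length or area weighted by $u^\alpha$. In \cite{HW25}, the weight is perturbed so as to capture a minimizing curve through each point. This forces $\Ric\geq0$, and a theorem of Sakurai \cite{Sak17} finishes the argument; see \cite{ALS26} for a further use of this method. The proofs in \cite{APX24} (by $\mu$-bubbles) and \cite{CMMR24} (by criticality theory) also reduce to the pointwise case. The shortest argument we know is a later one of Hong and Wang \cite[Section 2]{HW26}, written out for manifolds without boundary; see \cite{SWZ26} for a related argument with compact boundary. It proves a Laplacian comparison in the viscosity sense for the distance of the possibly incomplete metric $u^{2\alpha}g$, constructs a minimizing line, and shows that its Busemann functions are harmonic. The Bochner formula and the refined Kato inequality then give the splitting.

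Our proof retains only this last computation. If $f$ is harmonic and vanishes on $\partial M$, testing \eqref{spectral} with a cutoff of $|\nabla f|^{1/2}$ gives
\begin{equation}\label{idea}
\int_{B_R}\frac{|\nabla^2f|^2}{|\nabla f|}\leq\frac{C}{R^2}\int_{B_{2R}}|\nabla f|
\end{equation}
in the whole range $\alpha<\frac4{n-1}$. The obstacle is that there is no evident bound for the right-hand side. We therefore replace the Laplace equation by
\begin{equation}\label{equation}
\Delta f+\frac{\chi}{R}\,|\nabla f|=0,
\end{equation}
where $\chi=1$ far out in an interior end and $\chi=-1$ outside that end. The new term is small enough that \eqref{idea} survives. On the other hand, multiplying \eqref{equation} by $\chi$ and integrating shows that $\int|\nabla f|=O(R)$, once $f$ is normalized on a fixed compact set. So the right-hand side of \eqref{idea} is $O(1/R)$, and as $R\to\infty$ we obtain a function with parallel gradient.

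Both tools have a history. Testing a stability inequality with a power of the gradient of a harmonic function goes back to Schoen--Yau \cite{SY76}, and was developed for spectral Ricci bounds, under additional assumptions at infinity, by Li--Wang \cite{LW06}. The boundary term is that of Reilly \cite{Rei77}. Equation \eqref{equation} is a case of the spacetime harmonic equation of Hirsch--Kazaras--Khuri \cite{HKK22}. Hirsch--Kazaras--Khuri--Zhang applied it to rigidity under pointwise Ricci and scalar curvature bounds \cite{HKKZ22}, and to band widths under spectral scalar curvature bounds \cite{HKKZ23}. The small sign-changing coefficient $\chi/R$ plays the role of the prescribed mean curvature of the $\mu$-bubbles in \cite{Zhu23,APX24}. What appears to be new is the use of the $L^1$ gradient bound for \eqref{equation} to control the cutoff error in \eqref{idea}.

Section \ref{sec2} contains the Hessian estimate and Section \ref{sec3} the solution of \eqref{equation}. Section \ref{sec4} passes from a parallel gradient to a product. Section \ref{sec5} takes the limit and notes that the same proof covers manifolds with two ends and no boundary. Besides the Bochner formula, we rely only on textbook facts about Sobolev spaces and elliptic equations \cite{GT01}.

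\section{A weighted Hessian estimate}\label{sec2}

We start with the refined Kato inequality, allowing a small Laplacian.

\begin{lemma}\label{kato}
Let $f$ be a $C^2$ function with $|\Delta f|\leq\varepsilon|\nabla f|$, and let $w=(|\nabla f|^2+\delta^2)^{1/2}$ with $\delta>0$. Then
\[
|\nabla w|\leq|\nabla^2f|\qquad\text{and}\qquad
|\nabla w|^2\leq\frac{n-1}{n}|\nabla^2f|^2+\varepsilon w|\nabla^2f|.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\nabla^2f$ of largest modulus. Since $w\,dw=\nabla^2f(\nabla f,\cdot)$, we have $|\nabla w|\leq|\lambda|\leq|\nabla^2f|$. The Cauchy--Schwarz inequality for the other eigenvalues reads $(\Delta f-\lambda)^2\leq(n-1)(|\nabla^2f|^2-\lambda^2)$. Hence $n\lambda^2\leq(n-1)|\nabla^2f|^2+2\lambda\Delta f$, and we divide by $n\geq2$.
\end{proof}

We now prove \eqref{idea}, in a form that avoids dividing by $|\nabla f|$.

\begin{proposition}\label{hessian}
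Assume the hypotheses of Theorem \ref{main}. Let $f\in C^2(B_{3R})\cap W^{3,2}(B_{3R})$ vanish on $\partial M\cap B_{3R}$ and satisfy $|\Delta f|\leq|\nabla f|/R$. Then, for every measurable $D\subset B_R$,
\[
\Big(\int_D|\nabla^2f|\Big)^2\leq\frac{C(n,\alpha)}{R^2}\int_D|\nabla f|\int_{B_{2R}}|\nabla f|.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=1/R$ and take $w$ as in Lemma \ref{kato}. The cutoff $\psi=\min\{1,(2-\varepsilon\operatorname{dist}(p,\cdot))_+\}$ equals $1$ on $B_R$, vanishes outside $B_{2R}$, and has $|\nabla\psi|\leq\varepsilon$. With unmarked integrals taken over $B_{2R}$, set
\[
I=\int\psi^2\,\frac{|\nabla^2f|^2}{w},\qquad
J=\int\varepsilon\psi|\nabla^2f|+\varepsilon^2w .
\]

The vector field $X=\nabla w-w^{-1}(\Delta f)\nabla f$ is continuous and of class $W^{1,2}$, and $|X|\leq|\nabla^2f|+\varepsilon w$. Since $wX=\frac12\nabla|\nabla f|^2-(\Delta f)\nabla f$, the Bochner formula says that, almost everywhere,
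\[
\Div(wX)=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-(\Delta f)^2 .
\]
Subtract $\langle\nabla w,X\rangle\leq|\nabla w|^2+\varepsilon w|\nabla^2f|$ and divide by $w$. As $|\nabla f|^2=w^2-\delta^2$ and $w\geq\delta$, we get
\begin{equation}\label{bochner}
\Div X\geq\frac{|\nabla^2f|^2-|\nabla w|^2}{w}+\Ric\cdot w-\delta|{\Ric}|-\varepsilon|\nabla^2f|-\varepsilon^2w .
\end{equation}
Along $\partial M$ we have $\nabla f=f_\eta\eta$ and $\Delta f=\nabla^2f(\eta,\eta)+Hf_\eta$, so
\begin{equation}\label{boundary}
w\langle X,\eta\rangle=-Hf_\eta^2\leq0 .
\end{equation}
The divergence theorem therefore gives $\int\psi^2\Div X\leq-2\int\psi\langle\nabla\psi,X\rangle\leq2J$. By \eqref{bochner},
\[
I+\int\Ric\cdot\psi^2w\leq\int\psi^2\,\frac{|\nabla w|^2}{w}+3J+\delta\int|{\Ric}| .
\]
Next, \eqref{spectral} with $\varphi=\psi\sqrt w$ gives
\[
-\int\Ric\cdot\psi^2w\leq\frac\alpha4\int\psi^2\,\frac{|\nabla w|^2}{w}+\alpha J .
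\]
Add the last two inequalities. Lemma \ref{kato} bounds $\int\psi^2|\nabla w|^2/w$ by $\frac{n-1}{n}I+J$, and $\alpha<4$, so
\[
cI\leq9J+\delta\int|{\Ric}|,\qquad
c:=1-\Big(1+\frac\alpha4\Big)\frac{n-1}{n}=\frac{4-(n-1)\alpha}{4n}>0 .
\]
By Young's inequality, $9J\leq\frac c2I+C\varepsilon^2\int w$ with $C=C(n,\alpha)$. Thus
\[
\Big(\int_D|\nabla^2f|\Big)^2\leq I\int_Dw\leq\frac2c\Big(C\varepsilon^2\int w+\delta\int|{\Ric}|\Big)\int_Dw ,
\]
and we let $\delta\to0$.
\end{proof}

\section{Construction of almost harmonic functions}\label{sec3}

No curvature assumption is needed in this section. Its purpose is the following statement.

\begin{proposition}\label{construction}
Suppose that $M$ has an interior end. Then there are a compact neighborhood $K$ of $p$ and a constant $A$ with the following property. For all large $R$ there is a nonnegative $f_R\in C^2(B_{3R})\cap W^{3,2}(B_{3R})$, vanishing on $\partial M\cap B_{3R}$, such that
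\[
|\Delta f_R|\leq\frac{|\nabla f_R|}{R},\qquad
\int_K|\nabla f_R|=1,\qquad
\int_{B_{2R}}|\nabla f_R|\leq AR .
\]
\end{proposition}

By a \emph{domain} we mean a compact connected $n$-dimensional submanifold $\Omega\subset M$ with smooth boundary. The boundary $\partial\Omega$ includes $\Omega\cap\partial M$, and its outward normal is again denoted by $\eta$. Every ball lies in a domain: take a large generic sublevel set of a smooth exhaustion function, round off its corner along $\partial M$, and keep the component containing the ball.

The next lemma is known \cite{HKK22,HKKZ23}. We include the standard proof.

\begin{lemma}\label{dirichlet}
Let $h$ and $\chi$ be smooth functions on a domain $\Omega$, with $|\chi|\leq1$. There is $v\in C^2(\Omega)\cap W^{3,2}(\Omega)$ such that
\[
\Delta v+h|\nabla v|=0\ \text{ in }\Omega,\qquad v=\chi\ \text{ on }\partial\Omega,\qquad|v|\leq1 .
\]
\end{lemma}

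\begin{proof}
Fix $q>n$. For $v\in C^1(\Omega)$, let $Tv\in W^{2,q}(\Omega)$ solve $\Delta(Tv)=-h|\nabla v|$ with boundary values $\chi$. Then $T$ is a continuous compact map of $C^1(\Omega)$ to itself. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT01}, it has a fixed point provided that the solutions of $v=tTv$, $0\leq t\leq1$, form a bounded set.

For such a solution $|\nabla v|$ is H\"older continuous, so $v\in C^2(\Omega)$. Then $|\nabla v|$ is Lipschitz, so $v\in W^{3,2}(\Omega)$. The equation for $v$ has the form $\Delta v+\langle b,\nabla v\rangle=0$ with $|b|\leq|h|$, and the maximum principle gives $|v|\leq1$. The $L^q$ estimate and interpolation now yield
\[
\|v\|_{W^{2,q}}\leq C(1+\|\nabla v\|_{L^q})\leq\tfrac12\|v\|_{W^{2,q}}+C',
\]
which bounds $v$ in $C^1(\Omega)$ independently of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
Let $E\subset M\setminus B_{R_0}$ be an interior end. Its topological boundary lies in $\overline{B}_{R_0}$. Choose a smooth function $\zeta:M\to[0,1]$ with compact support $K$ and equal to $1$ near $\overline{B}_{R_0}$, and put
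\[
\chi=1-2\zeta\ \text{ on }E,\qquad\chi=-1\ \text{ on }M\setminus E .
\]
Then $\chi$ is smooth, $|\chi|\leq1$, and $\chi=-1$ on $\partial M$. Outside $K$ we have $|\chi|=1$ and $\nabla\chi=0$.

Take $R\geq1$ with $K\subset B_R$, and a domain $\Omega\supset B_{3R}$. Then $\chi=\pm1$ on $\partial\Omega$. Both signs occur: $\chi(p)=-1$, while the connected unbounded set $E$ meets $B_R$ and so must cross $\partial\Omega\setminus K$. Thus the function $v$ given by Lemma \ref{dirichlet} with $h=\chi/R$ is not constant. Since $|v|\leq1$ in $\Omega$ and $v=\chi=\pm1$ on $\partial\Omega$, we have $\chi v_\eta\geq0$ on $\partial\Omega$. Hence
\[
\frac1R\int_\Omega\chi^2|\nabla v|=-\int_\Omega\chi\Delta v
=\int_\Omega\langle\nabla\chi,\nabla v\rangle-\int_{\partial\Omega}\chi v_\eta
\leq\max|\nabla\chi|\int_K|\nabla v| .
\]
As $\chi^2=1$ outside $K$, it follows that
\[
0<\int_\Omega|\nabla v|\leq AR\int_K|\nabla v|,\qquad A:=1+\max|\nabla\chi| .
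\]
The function $f_R=(1+v)/\int_K|\nabla v|$ has all the required properties.
\end{proof}

\section{Splitting from a parallel gradient}\label{sec4}

The following step is elementary.

\begin{proposition}\label{product}
Suppose that $M$ has an interior end and satisfies \eqref{spectral}. If there is a nonconstant smooth function $f\geq0$ with $\nabla^2f=0$ and $f|_{\partial M}=0$, then $\Sigma=\partial M$ is closed, $\Ric_\Sigma\geq0$, and $M$ is isometric to $\Sigma\times\mathbb R_{\geq0}$.
\end{proposition}

\begin{proof}
Scale $f$ so that $|\nabla f|=1$. Then $\nabla f=-\eta$ on $\Sigma$, and by completeness the flow $\Phi_t$ of $\nabla f$ exists for all $t\geq0$. Along the backward trajectory from a point $x$, the nonnegative function $f$ decreases at unit rate. This trajectory must therefore end on $\Sigma$, and it does so at time $f(x)$. Thus $(y,t)\mapsto\Phi_t(y)$ is a bijection from $\Sigma\times\mathbb R_{\geq0}$ to $M$. It is an isometry because $\nabla f$ is a parallel unit field normal to $\Sigma$. In particular, $\Sigma$ is connected.

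Let $E\subset M\setminus B_{R_0}$ be an interior end, and choose a compact $\Sigma_0\subset\Sigma$ with $B_{R_0}\subset\Sigma_0\times[0,R_0]$. The complement of $\Sigma_0\times[0,R_0]$ is connected and meets $E$, so it lies in $E$. It is therefore disjoint from $\partial M$, which means that $\Sigma=\Sigma_0$ is compact.

On the product, the function $\Ric$ is independent of $t$, and it is nonpositive since $\Ric(\partial_t,\partial_t)=0$. Taking $\varphi=(1-t/L)_+$ in \eqref{spectral} gives $\int_\Sigma\Ric\geq-3\alpha|\Sigma|/L^2$ for every $L>0$. Hence the least Ricci eigenvalue of $M$ vanishes identically, and $\Ric_\Sigma\geq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $M$ has an interior end, and take $K$ and $f_R$ from Proposition \ref{construction}. Fix a domain $D\supset K$. For $R$ so large that $D\subset B_R$, put $a_R=\int_D|\nabla^2f_R|$. Apply the Poincar\'e inequality on $D$ first to $|\nabla f_R|$, whose integral over $K$ is $1$, and then to $f_R$, which vanishes on a fixed neighborhood of $p$ in $\partial D$. This gives
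\[
\|f_R\|_{W^{1,1}(D)}\leq C_D(1+a_R),
\]
with $C_D$ independent of $R$. By Proposition \ref{hessian},
\[
a_R^2\leq\frac{C(n,\alpha)}{R^2}\cdot C_D(1+a_R)\cdot AR .
\]
Consequently $a_R\to0$ as $R\to\infty$, and $f_R$ stays bounded in $W^{2,1}(D)$.

By the Rellich theorem and a diagonal argument, some sequence $f_{R_j}$ with $R_j\to\infty$ converges in $W^{1,1}(D)$ for every domain $D$. The limit $f$ is nonnegative, has zero trace on $\partial M$, and satisfies $\int_K|\nabla f|=1$, so it is not constant. Moreover $\nabla^2f=0$ weakly. In coordinates this reads $\partial_i\partial_jf=\Gamma_{ij}^k\partial_kf$, so $f$ lies in $W^{m,1}(D)$ for all $m$ and is smooth up to the boundary. Proposition \ref{product} now gives the first alternative.
\end{proof}

\begin{remark}
The argument also proves the theorem of \cite{APX24,CMMR24}: if $\partial M=\emptyset$, $M$ has at least two ends, and \eqref{spectral} holds with $0\leq\alpha<\frac4{n-1}$, then $M=\Sigma\times\mathbb R$ with $\Sigma$ closed and $\Ric_\Sigma\geq0$. Take any $p\in M$ and let $E$ be one of the ends. A second end supplies the value $\chi=-1$ on $\partial\Omega$. Subtract from $f_R$ its mean over $K$ before applying the Poincar\'e inequality. The limit has a nonzero parallel gradient, whose flow gives $M=\Sigma\times\mathbb R$. The factor $\Sigma$ is compact, since otherwise $M$ would have one end, and the test function $(1-|t|/L)_+$ shows that $\Ric_\Sigma\geq0$.
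\end{remark}

\begin{remark}
In Theorem \ref{main}, the two assumptions $H\geq0$ and \eqref{spectral} can be replaced by the single weaker one
\[
\int_M\alpha|\nabla\varphi|^2+\Ric\cdot\varphi^2+\int_{\partial M}H\varphi^2\geq0 .
\]
Indeed, the identity in \eqref{boundary} gives $\langle X,\eta\rangle\leq-Hw+\delta|H|$. So the two boundary integrals that now appear in the proof of Proposition \ref{hessian} cancel up to $O(\delta)$, while $H=0$ on the product in Proposition \ref{product}. With $\alpha=1$, this assumption is satisfied by the stable free boundary CMC hypersurfaces considered in \cite[Corollary 1.3]{HW25}.
\end{remark}

\end{document}
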